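\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}

\title{A short existence proof for the Cahn--Hilliard--Biot model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fritz's theorem on the existence of global weak
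solutions to the viscoelastic Cahn--Hilliard--Biot model. Strain and fluid
content are treated as a single variable, in which the free energy is
uniformly convex. One monotonicity inequality then yields the strong
convergence of both in a Galerkin scheme. The proof needs no strong
convergence of the pressure, no regularization and no elliptic regularity.
It allows a Biot--Willis function that depends on the phase field and is only
measurable in space. A small change gives global weak solutions without
viscosity.
\end{abstract}

\maketitle

\section{Introduction}

The Cahn--Hilliard--Biot model of Storvik, Both, Nordbotten and Radu
\cite{SBNR} describes a fluid moving through an elastic porous solid that
separates into two phases. In applications to tumor growth, the phases are
malignant and healthy tissue. The main result of Fritz
\cite[Theorem~4.2]{Fritz} is that the model, with a viscoelastic term added,
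has a global weak solution. This paper gives a simpler proof of that result.

The difficulty is that the chemical potential is quadratic in the strain
$\eps(u)$ and the fluid content $\theta$, while the energy controls no spatial
derivative of either. Their strong convergence has to be extracted from the
equations. Earlier proofs do this one unknown at a time, and all go through
the strong convergence of the pressure $p$. After three applications of the
Aubin--Lions lemma, Fritz treats $\eps(u)$, then $p$, then $\theta$. His
argument for $\eps(u)$ differentiates the Biot--Willis function $\alpha$, so he
regularizes the system when $\alpha$ depends on the phase field. His argument
for $p$ uses a product estimate in $W^{1,4/3}$. Riethm\"uller et al.\
\cite{RSBR} start with the pressure and assume that $\alpha$ and the
compressibility $M$ are constant. Abels, Garcke and Haselb\"ock \cite{AGH}
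also start with the pressure, by estimating its time translates. They use two
levels of approximation, maximal regularity and the Leray--Schauder principle.
Their theorem includes mixed boundary conditions, superquadratic potentials
and a phase-dependent viscosity, which belong neither to Fritz's theorem nor
to ours.

We replace this chain of arguments by one inequality for the pair
$z=(\eps(u),\theta)$, namely \eqref{Eq:Key} below. The rest of the proof also
becomes shorter. The Galerkin system keeps the gradient structure exactly, so
its energy balance is the chain rule. The only compactness in time that we use
is the Arzel\`a--Ascoli theorem for scalar functions. Hence no bound on the
time derivatives in $(H^1)'$ is needed at the discrete level, and polynomials
can replace eigenfunctions.

The ingredients are known. Monotonicity was used to obtain strong convergence
of the strain in Cahn--Larch\'e systems by Garcke \cite{Garcke} and by Garcke,
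Lam and Signori \cite{GLS}, whose test function is also used in \cite{Fritz}.
Pairing a conserved quantity that converges in $(H^1)'$ with a potential that
is bounded in $H^1$ is a classical device for doubly nonlinear equations,
cf.\ \cite{AL,DS}. A version of it occurs in Fritz's treatment of $p$. The
joint convexity of Biot's energy underlies \cite{BKNR} and the splitting
schemes in \cite{RS}. Writing the stress in terms of $\theta$ instead of $p$
follows \cite{AGH,RSBR}. Our contribution is the observation that monotonicity,
applied to the pair $z$, makes the separate arguments unnecessary.

Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:model} presents
the model. The theorem and its whole proof are in Section~\ref{sec:ex}.
Section~\ref{sec:var} treats nonsmooth coefficients and zero viscosity, and
shows that our bound on the chemical potential is sharp.

\section{Notation and preliminaries}\label{sec:pre}

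Fix $T>0$ and a bounded Lipschitz domain $\Omega\subset\R^d$, $d\le3$. Put
$\OT=(0,T)\times\Omega$, $V=H^1(\Omega)$ and $U=H_0^1(\Omega)^d$. The $L^2$
products are $(\cdot,\cdot)_\Omega$ and $(\cdot,\cdot)_\OT$, and the first also
denotes the pairing of $V'$ with $V$. The mean of $v$ over $\Omega$ is
$\langle v\rangle$. Constants $c,C>0$, including those hidden in $\lesssim$,
depend only on $\Omega$, $T$, the coefficients and the sources. Throughout,
$1\le r<6$ if $d=3$ and $1\le r<\infty$ if $d\le2$. We use the following
textbook facts.

\begin{enumerate}[label=(P\arabic*),leftmargin=1.1cm]
\item\label{P1} The inequalities of Poincar\'e and Korn read
$\|\zeta\|_V\lesssim\|\nabla\zeta\|_{L^2}+|\langle\zeta\rangle|$ on $V$ and
$\|v\|_{H^1}\lesssim\|\eps(v)\|_{L^2}$ on $U$, where
$\eps(v)=\frac12(\nabla v+\nabla v^\top)$. The embeddings
$V\hookrightarrow L^r(\Omega)$ and $L^2(\Omega)\hookrightarrow V'$ are compact.
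\item\label{P2} Polynomials are dense in $V$ and in $L^2(\Omega)$. A bounded
$\zeta\in V$ is the limit, in $V$ and a.e., of polynomials that are uniformly
bounded on $\Omega$. (Extend, truncate, mollify, and apply the Weierstrass
theorem in $C^1$.)
\item\label{P3} Let $q\in\{1,2\}$, and let $g(x,v)$ be measurable in $x$ and
continuous in $v\in\R^n$, with $|g(x,v)|^q\le C(1+|v|^2)$. If $v_k\to v$ in
$L^2(\OT)^n$, then $g(\cdot,v_k)\to g(\cdot,v)$ in $L^q(\OT)$.
\end{enumerate}

\section{Mathematical modeling}\label{sec:model}

\subsection{Cahn--Hilliard--Biot system}
For $s\in\R$ and $z=(e,\theta)\in\R^{d\times d}_{\rm sym}\times\R$, define the
bulk energy density
\[
F(s,z)=\Psi(s)+\tfrac12\big(e-\T(s)\big):\C(s)\big(e-\T(s)\big)
+\tfrac12M(s)\big(\theta-\alpha(x,s)\tr e\big)^2 .
\]
Here $\Psi$ is the double-well potential, $\C$ the elasticity tensor and $\T$
the eigenstrain. We suppress the dependence of $F$ on $x$. Its partial
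derivatives are
\begin{align*}
F_\theta&=M(\theta-\alpha\tr e),\qquad F_e=\C(e-\T)-\alpha F_\theta I,
\qquad F_z=(F_e,F_\theta),\\
F_s&=\Psi'+\tfrac12(e-\T):\C'(e-\T)-\T':\C(e-\T)
+\tfrac12M'(\theta-\alpha\tr e)^2-\partial_s\alpha\,F_\theta\tr e .
\end{align*}
With $z=(\eps(u),\theta)$, the system for the phase field $\phi$, chemical
potential $\mu$, displacement $u$, fluid content $\theta$ and pressure $p$ is
\begin{equation}\label{Sys}
\begin{aligned}
\pt\phi&=\div(m(\phi)\nabla\mu)+S_\phi(\phi,z),
&\qquad \mu&=-\gamma\Delta\phi+F_s(\phi,z),\\
\pt\theta&=\div(\kappa(\phi)\nabla p)+S_\theta(\phi,z),
& p&=F_\theta(\phi,z),\\
0&=\div\big(\C_v\eps(\pt u)+F_e(\phi,z)\big)+S_u .
\end{aligned}
\end{equation}
On $\partial\Omega$ we impose $u=0$ and homogeneous Neumann conditions for
$\phi$, $\mu$ and $p$.

\subsection{Discussion}
If the momentum equation is used alone to prove convergence of the strain,
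the coupling term $\alpha p\div u$ has no sign and must be estimated. Adding
the pressure equation completes it to a square. Indeed, writing
$z-\hat z=(\delta e,\delta\theta)$, we have
\begin{equation}\label{Eq:Square}
\big(F_z(s,z)-F_z(s,\hat z)\big)\cdot(z-\hat z)
=\delta e:\C(s)\delta e+M(s)\big(\delta\theta-\alpha(x,s)\tr\delta e\big)^2 .
\end{equation}
The right-hand side controls both $\delta e$ and $\delta\theta$, and it
contains no derivative of $\alpha$ or $M$.

\section{Existence for the Cahn--Hilliard--Biot model}\label{sec:ex}

\begin{assumption}\label{Ass}
The data and coefficients satisfy the following conditions.
\begin{enumerate}[label=(A\arabic*),leftmargin=1.1cm]
\item $\phi_0\in V$, $u_0\in U$ and $\theta_0\in L^2(\Omega)$.
\item $\gamma$ is a positive constant.
\item $\Psi\in C^1(\R)$, $\Psi\ge0$ and $|\Psi'(s)|\lesssim1+|s|$.
\item $S_u\in L^2(\Omega)^d$, and $S_\phi,S_\theta$ are bounded continuous
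functions of $(s,z)$.
\item $\C(s)$ and the constant tensor $\C_v$ are symmetric operators on
$\R^{d\times d}_{\rm sym}$, bounded and positive definite uniformly in $s$.
The maps $\C$ and $\T:\R\to\R^{d\times d}_{\rm sym}$ are $C^1$ and Lipschitz.
\item $m,\kappa,M$ are continuous and lie between positive constants, and $M$
is $C^1$ and Lipschitz. The function $\alpha(x,s)$ is measurable in $x$ and
$C^1$ in $s$, with $\alpha$ and $\partial_s\alpha$ bounded.
\end{enumerate}
\end{assumption}

Apart from its $C^1$ regularity in $(s,z)$, we use three properties of $F$:
\begin{gather}
F\ge0,\qquad |z|^2\lesssim1+s^2+F(s,z),\label{F1}\\
F+|F_s|+|F_z|^2\lesssim1+s^2+|z|^2,\label{F2}\\
\big(F_z(s,z)-F_z(s,\hat z)\big)\cdot(z-\hat z)\ge c\,|z-\hat z|^2 .\label{F3}
\end{gather}
They follow from the formulas of Section~\ref{sec:model}, including
\eqref{Eq:Square}, because $|\T(s)|\lesssim1+|s|$ and
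$|\theta|\lesssim|\theta-\alpha\tr e|+|e|$. By Korn's inequality,
\[
b(u,v)=(\C_v\eps(u),\eps(v))_\Omega
\]
is an inner product on $U$ that induces an equivalent norm. We equip $U$ with
it.

\begin{theorem}[Existence of a weak solution]\label{Thm}
Under Assumption~\ref{Ass}, there are functions
\begin{align*}
\phi&\in C_w([0,T];V)\cap C([0,T];L^r(\Omega))\cap H^1(0,T;V'),\\
\mu&\in L^2(0,T;V),\qquad u\in H^1(0,T;U),\\
p&\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;V),\\
\theta&\in C_w([0,T];L^2(\Omega))\cap H^1(0,T;V')
\end{align*}
with $(\phi,u,\theta)(0)=(\phi_0,u_0,\theta_0)$ such that, with
$z=(\eps(u),\theta)$,
\begin{subequations}\label{W}
\begin{align}
(\pt\phi,\zeta)_\Omega+(m(\phi)\nabla\mu,\nabla\zeta)_\Omega
&=(S_\phi(\phi,z),\zeta)_\Omega,\label{Wa}\\
\gamma(\nabla\phi,\nabla\zeta)_\Omega+(F_s(\phi,z),\zeta)_\Omega
&=(\mu,\zeta)_\Omega,\label{Wb}\\
b(\pt u,v)+(F_e(\phi,z),\eps(v))_\Omega&=(S_u,v)_\Omega,\label{Wc}\\
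(\pt\theta,\zeta)_\Omega+(\kappa(\phi)\nabla p,\nabla\zeta)_\Omega
&=(S_\theta(\phi,z),\zeta)_\Omega,\label{Wd}\\
(F_\theta(\phi,z),\zeta)_\Omega&=(p,\zeta)_\Omega\label{We}
\end{align}
\end{subequations}
for a.e.\ $t$ and all $\zeta\in V$, $v\in U$. For every $t\in[0,T]$,
\begin{equation}\label{Est}
\begin{aligned}
&\|\phi(t)\|_V^2+\|p(t)\|_{L^2}^2+\|\Psi(\phi(t))\|_{L^1}
+\|u\|_{H^1(0,T;U)}^2+\|p\|_{L^2(0,T;V)}^2\\
&\quad+\|\nabla\mu\|_{L^2(\OT)}^2+\|\langle\mu\rangle\|_{L^\infty(0,T)}
\lesssim R:=1+\|\phi_0\|_V^2+\|u_0\|_U^2+\|\theta_0\|_{L^2}^2 .
\end{aligned}
\end{equation}
In particular, $\|\mu\|_{L^2(0,T;V)}\lesssim R$.
\end{theorem}

The energy bounds $F_s(\phi,z)$ only in $L^1(\Omega)$. We show that it also
defines an element of $V'$, and for unbounded $\zeta$ the term in \eqref{Wb}
is this duality pairing. It equals the Lebesgue integral whenever
$F_s(\phi,z)\zeta$ is integrable.

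\begin{remark}[Relation to the statement in \cite{Fritz}]\label{Rem}
Fritz's theorem is the case of a Lipschitz function $\alpha=\alpha(x)$. The
sign of $F_s$ in \eqref{Wb} is that of his strong form and his Galerkin system.
Two further points concern the printed statement.
\begin{enumerate}[label=(\roman*),leftmargin=.9cm]
\item The proof in \cite{Fritz} uses upper bounds for $m$ and $\kappa$ and,
in the limit passage, the continuity of $\C'$, $\T'$ and $M'$. We have made
these hypotheses explicit. For a merely Lipschitz $M$, the expression
$M'(\phi)$ first has to be given a meaning. Theorem~\ref{ThmLip} does so and
covers that case.
\item The inequality printed in \cite{Fritz} has $\|\mu\|^2_{L^2(H^1)}$ on the
left and the $L^2$ norm of $u_0$ on the right. If its constant may depend on
the initial data, it follows from \eqref{Est}. If not, both terms have to be
corrected, as we show in Section~\ref{sec:sharp}.
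\end{enumerate}
\end{remark}

The proof has five steps. We restrict the system to finite-dimensional spaces,
bound its energy, extract a weak limit, show that $z$ converges strongly, and
pass to the limit.

\begin{proof}[Proof of Theorem~\ref{Thm}]
Write $y=(\phi,u,\theta)$ for elements of the Hilbert space
$X=V\times U\times L^2(\Omega)$. Put $y_0=(\phi_0,u_0,\theta_0)$ and
\[
\E(y)=\int_\Omega\Big(\frac\gamma2|\nabla\phi|^2+F(\phi,z)-S_u\cdot u\Big)\dx .
\]

\medskip\noindent\textbf{Step 1 (Approximate problem).}
Let $V_k$ be the space of polynomials of degree at most $k$. Let
$U_k\subset C_c^\infty(\Omega)^d$ be increasing finite-dimensional spaces whose
union is dense in $U$. The orthogonal projections $P_k$ of $X$ onto
$X_k=V_k\times U_k\times V_k$ act componentwise and converge pointwise to the
identity.

We seek $y_k=(\phi_k,u_k,\theta_k)$ with values in $X_k$ and $\mu_k,p_k$ with
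values in $V_k$, such that $y_k(0)=P_ky_0$ and \eqref{W} holds for all
$\zeta\in V_k$ and $v\in U_k$. Put $z_k=(\eps(u_k),\theta_k)$. In Steps 1--4,
references to \eqref{W} mean this discrete system. Equations \eqref{Wb} and
\eqref{We} give $\mu_k$ and $p_k$ as continuous functions of $y_k$. The other
three equations then give $\pt y_k$ as a continuous function of $y_k$. By
Peano's theorem there is a local $C^1$ solution. It extends to $[0,T]$ once we
show that it stays bounded.

\medskip\noindent\textbf{Step 2 (Energy estimate).}
We apply the chain rule, and test \eqref{Wb}, \eqref{Wc}, \eqref{We} with the
components of $\pt y_k$. Then we test \eqref{Wa} with $\mu_k$ and \eqref{Wd}
with $p_k$. This gives
\begin{equation}\label{Eq:Energy}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\E(y_k)
&=(\mu_k,\pt\phi_k)_\Omega-\|\pt u_k\|_U^2+(p_k,\pt\theta_k)_\Omega\\
&=-D_k+(S_\phi,\mu_k)_\Omega+(S_\theta,p_k)_\Omega,
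\end{aligned}
\end{equation}
where the sources are evaluated at $(\phi_k,z_k)$ and
\[
D_k=\|\pt u_k\|_U^2
+\int_\Omega\big(m(\phi_k)|\nabla\mu_k|^2+\kappa(\phi_k)|\nabla p_k|^2\big)\dx .
\]

Since $S_\phi$ is bounded, \eqref{Wa} with $\zeta=1$ yields
$\langle\phi_k\rangle^2\lesssim R$. Poincar\'e's inequality and \eqref{F1} now
give $\|y_k\|_X^2\lesssim R+\E(y_k)+(S_u,u_k)_\Omega$. Young's inequality
absorbs the last term. Hence, for a large constant $C_0$,
\[
R+\|y_k\|_X^2\lesssim G_k:=\E(y_k)+C_0R .
\]
Moreover, $G_k(0)\lesssim R$ by \eqref{F2} and $\|P_ky_0\|_X\le\|y_0\|_X$.

Taking $\zeta=1$ in \eqref{Wb} and \eqref{We} and using \eqref{F2}, we get
$|\langle\mu_k\rangle|+\langle p_k\rangle^2\lesssim G_k$. By the inequalities
of Poincar\'e and Young, the two source terms in \eqref{Eq:Energy} therefore
sum to at most $\frac12D_k+CG_k$. Thus $G_k'+\frac12D_k\le CG_k$, and
Gronwall's lemma gives
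\begin{equation}\label{Eq:Bound}
\sup_{t}\big(\|y_k\|_X^2+|\langle\mu_k\rangle|+\langle p_k\rangle^2\big)
+\int_0^TD_k\dt\lesssim R .
\end{equation}
This holds first on the interval of existence, which is therefore all of
$[0,T]$.

\medskip\noindent\textbf{Step 3 (Weak convergence).}
By \eqref{Eq:Bound}, along a subsequence,
\[
u_k\wto u\ \text{ in }H^1(0,T;U),\qquad
\mu_k\wto\mu,\quad p_k\wto p\ \text{ in }L^2(0,T;V).
\]
Fix a monomial $\zeta$. By \eqref{Wa}, \eqref{Wd} and \eqref{Eq:Bound}, the
scalar functions $(\phi_k,\zeta)_\Omega$ and $(\theta_k,\zeta)_\Omega$ with
$k\ge\deg\zeta$ are bounded in $H^1(0,T)$. By the Arzel\`a--Ascoli theorem and
a diagonal argument, we may assume that they converge uniformly on $[0,T]$ for
every monomial $\zeta$. As polynomials are dense in $L^2(\Omega)$, the bounded
sequence $y_k(t)$ has only one weak cluster point in $X$. Hence
\begin{equation}\label{Eq:Weak}
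y_k(t)\wto y(t)=(\phi,u,\theta)(t)\quad\text{in $X$ for every }t\in[0,T].
\end{equation}
The limit satisfies $y(0)=y_0$ and $\|y(t)\|_X^2\lesssim R$. It is weakly
continuous in $X$, because it is bounded and $u$, $(\phi,\zeta)_\Omega$ and
$(\theta,\zeta)_\Omega$ are continuous. From \eqref{Eq:Weak}, the compact
embeddings in \ref{P1} and dominated convergence in $t$, we obtain
\begin{equation}\label{Eq:Compact}
\phi_k\to\phi\ \text{ in }L^2(\OT),\qquad
\theta_k\to\theta\ \text{ in }L^2(0,T;V'),\qquad
z_k\wto z\ \text{ in }L^2(\OT).
\end{equation}

\medskip\noindent\textbf{Step 4 (Strong convergence).}
Let $\hat u_k$ and $\hat\theta_k$ be the last two components of $P_ky$. Put
$\hat z_k=(\eps(\hat u_k),\hat\theta_k)$ and $w_k=u_k-\hat u_k$. Dominated
convergence gives $P_ky\to y$ in $L^2(0,T;X)$. Therefore $\hat z_k\to z$ and
$z_k-\hat z_k\wto0$ in $L^2(\OT)$, and $w_k\wto0$ in $L^2(0,T;U)$.

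We have $w_k(0)=0$, and $\pt\hat u_k$ is the $b$-orthogonal projection of
$\pt u$ onto $U_k$. Consequently,
\[
\int_0^Tb(\pt u_k,w_k)\dt=\tfrac12\|w_k(T)\|_U^2+\int_0^Tb(\pt u,w_k)\dt
\ge\int_0^Tb(\pt u,w_k)\dt .
\]
Also $(p_k,\hat\theta_k)_\Omega=(p_k,\theta)_\Omega$, since $p_k\in V_k$. We
apply \eqref{F3}, test \eqref{Wc} with $w_k$, and test \eqref{We} with
$\theta_k-\hat\theta_k$. The result is
\begin{equation}\label{Eq:Key}
\begin{aligned}
c\,\|z_k-\hat z_k\|_{L^2(\OT)}^2
&\le\big(F_z(\phi_k,z_k)-F_z(\phi_k,\hat z_k),\,z_k-\hat z_k\big)_\OT\\
&\le(S_u,w_k)_\OT-\int_0^Tb(\pt u,w_k)\dt+(p_k,\theta_k-\theta)_\OT\\
&\qquad-\big(F_z(\phi_k,\hat z_k),\,z_k-\hat z_k\big)_\OT .
\end{aligned}
\end{equation}
All four terms on the right tend to zero. The first two do so because
$w_k\wto0$. The third is bounded in modulus by
$\|p_k\|_{L^2(0,T;V)}\|\theta_k-\theta\|_{L^2(0,T;V')}$, which tends to zero by
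\eqref{Eq:Bound} and \eqref{Eq:Compact}. In the fourth, the first factor
converges strongly in $L^2(\OT)$ by \eqref{F2} and \ref{P3}, and the second
converges weakly to zero. We conclude that $z_k\to z$ in $L^2(\OT)$.

\medskip\noindent\textbf{Step 5 (Limit process).}
We now have $(\phi_k,z_k)\to(\phi,z)$ in $L^2(\OT)$. By \eqref{F2} and
\ref{P3}, $F_s(\phi_k,z_k)\to F_s(\phi,z)$ in $L^1(\OT)$. Likewise, the
compositions with $F_z$, $m$, $\kappa$, $S_\phi$ and $S_\theta$ converge in
$L^2(\OT)$.

Fix a polynomial $\zeta$ and $v\in\bigcup_jU_j$. Multiply the discrete
equations by $\eta\in C_c^\infty(0,T)$ and integrate in time, moving the time
derivative onto $\eta$ in \eqref{Wa} and \eqref{Wd}. Every term converges, so
the limit satisfies \eqref{W} for these test functions in the sense of
distributions in time. By density, \eqref{Wa} and \eqref{Wd} show that
$\pt\phi,\pt\theta\in L^2(0,T;V')$. Since these test functions are spanned by
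a countable set, the equations hold outside a single null set of times.

All equations except \eqref{Wb} extend by density to $\zeta\in V$ and
$v\in U$. Equation \eqref{Wb} extends to bounded $\zeta\in V$ by \ref{P2} and
dominated convergence. It shows that $\zeta\mapsto(F_s(\phi,z),\zeta)_\Omega$
is continuous in the norm of $V$. This functional thus extends uniquely to
$V$, and \eqref{Wb} persists. The truncations $\max\{-n,\min\{n,\zeta\}\}$
converge to $\zeta$ in $V$, so the extension is the integral whenever
$F_s(\phi,z)\zeta\in L^1(\Omega)$.

It remains to check the regularity and \eqref{Est}. Weak continuity in $V$ and
\ref{P1} give $\phi\in C([0,T];L^r(\Omega))$. By \eqref{We}, we may choose the
representative $p(t)=F_\theta(\phi(t),z(t))$ for every $t$. Then \eqref{F2}
and $\Psi\le F$ yield
\[
\|p(t)\|_{L^2}^2+\|\Psi(\phi(t))\|_{L^1}\lesssim1+\|y(t)\|_X^2\lesssim R .
\]
The other terms of \eqref{Est} are bounded by \eqref{Eq:Bound} and weak lower
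semicontinuity.
\end{proof}

\section{Variants of the existence theorem}\label{sec:var}

\subsection{Lipschitz coefficients}
Suppose that $a=(\C,\T,M)$ is only Lipschitz. Then $\phi$ may take a value at
which $a'$ does not exist on a set of positive measure. The usual substitute
for $a'$ is Clarke's generalized derivative
\[
\partial a(s)=\bigcap_{\delta>0}K_\delta(s),\qquad
K_\delta(s)=\overline{\operatorname{conv}}\,
\{a'(\sigma):|\sigma-s|<\delta,\ a'(\sigma)\text{ exists}\}.
\]
It equals $\{a'(s)\}$ wherever $a'$ exists and is continuous. At a
discontinuity of $a'$ we claim only the inclusion below.

\begin{theorem}[Lipschitz coefficients]\label{ThmLip}
Let $\alpha=\alpha(x)$, and drop the requirement that $\C,\T,M$ be $C^1$ from
Assumption~\ref{Ass}. Then Theorem~\ref{Thm} holds with $a'(\phi)$ in
\eqref{Wb} understood as a bounded measurable function $g$ with
$g\in\partial a(\phi)$ a.e.\ in $\OT$.
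\end{theorem}

\begin{proof}
In the $k$-th Galerkin system, replace $a$ by its mollification $a_k$ at scale
$1/k$. The resulting densities $F^k$ satisfy \eqref{F1}--\eqref{F3} uniformly
in $k$. Write $F_s=\Psi'+a'\cdot Q$, where
\[
Q=\big(\tfrac12(e-\T)\otimes(e-\T),\ -\C(e-\T),\
\tfrac12(\theta-\alpha\tr e)^2\big),
\]
and likewise $F^k_s=\Psi'+a_k'\cdot Q^k$. Since $|a_k-a|\lesssim1/k$, we have
$|F^k_z-F_z|+|Q^k-Q|\lesssim(1+|s|+|z|)/k$. So the proof above applies, except
for the limit of $F^k_s$.

By \ref{P3}, $Q^k(\phi_k,z_k)\to Q(\phi,z)$ in $L^1(\OT)$. Along a subsequence,
$\phi_k\to\phi$ a.e.\ and $a_k'(\phi_k)$ converges weakly-$*$ in
$L^\infty(\OT)$ to some $g$. This gives \eqref{Wb} with $g$ in place of
$a'(\phi)$. By Mazur's lemma, $g$ is the a.e.\ limit of convex combinations of
tails of the sequence $a_k'(\phi_k)$. At a point where $\phi_k\to\phi$, these
tails eventually lie in $K_\delta(\phi)$, for each $\delta>0$. Hence
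$g\in\partial a(\phi)$ a.e.
\end{proof}

\subsection{The model without viscosity}
The original model \cite{SBNR} has no viscous term. Abels and Haselb\"ock
\cite{AH} prove short-time well-posedness for it. Global existence was claimed
in an earlier version of \cite{Fritz}, but the limit passage in the quadratic
terms was incomplete; see \cite[Section~1]{AGH}. Since the coercivity in
\eqref{Eq:Key} does not come from the viscosity, our proof covers this case.

\begin{theorem}[Existence without viscosity]
Under Assumption~\ref{Ass}, system \eqref{W} with the term $b(\pt u,v)$ deleted
has a solution with $\phi(0)=\phi_0$ and $\theta(0)=\theta_0$. Here
$u\in L^\infty(0,T;U)$, and $\phi,\mu,p,\theta$ have the regularity stated in
Theorem~\ref{Thm}.
\end{theorem}

\begin{proof}
Take $u_0=0$ and replace $b$ by $b/k$ in the $k$-th discrete equation
\eqref{Wc}, keeping the norm of $U$. Step~2 gives \eqref{Eq:Bound} with
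$k^{-1}\|\pt u_k\|_U^2$ as the first term of $D_k$. Step~3 is unchanged for
$\phi_k,\mu_k,\theta_k,p_k$. Along a subsequence, $u_k$ converges weakly-$*$ to
some $u$ in $L^\infty(0,T;U)$, so \eqref{Eq:Compact} still holds. For
$w\in L^2(0,T;U)$,
\[
\Big|\frac1k\int_0^Tb(\pt u_k,w)\dt\Big|\lesssim\sqrt{R/k}\,\|w\|_{L^2(0,T;U)} .
\]
In Step~4 we use this bound, with $w=w_k$, in place of the second term on the
right of \eqref{Eq:Key}. Again $z_k\to z$ in $L^2(\OT)$. In Step~5 the same
bound, with $w=\eta v$, shows that the viscous term vanishes in the limit.
\end{proof}

\subsection{Sharpness of the energy inequality}\label{sec:sharp}
We justify Remark~\ref{Rem}(ii). The norm $\|u\|_{H^1(0,T;U)}$ controls
$\|u_0\|_U$, so the latter cannot be replaced by $\|u_0\|_{L^2}$ in $R$.

Next we show that $\|\mu\|_{L^2(0,T;V)}^2$ can be of order $R^2$. Let
$\Omega=(0,1)$, $\gamma=m=\kappa=\C=\C_v=1$ and $M(s)=3+\arctan s$. Let $\Psi$,
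$\T$, $\alpha$ and the sources vanish, and take $y_0=(0,0,\Theta)$ with a
constant $\Theta>0$. For any weak solution, $\phi$ and
$\vartheta=\theta-\Theta$ have mean zero. Let $A$ be the inverse of the Neumann
operator $-\Delta$ on such functions, and put
$N=(\phi,A\phi)_\Omega+(\vartheta,A\vartheta)_\Omega$. Testing \eqref{Wa} with
$A\phi$ and \eqref{Wd} with $A\vartheta$ gives
$-\frac12N'=(\mu,\phi)_\Omega+(p,\vartheta)_\Omega$. By \eqref{Wb}, \eqref{We}
and the vanishing means, this equals
\[
\|\nabla\phi\|_{L^2}^2+\int_\Omega\Big[\big(M+\tfrac12\phi M'\big)\vartheta^2
+\Theta\big(M-3+\phi M'\big)\vartheta+\tfrac12\Theta^2(M'-1)\phi\Big]\dx,
\]
with $M$ and $M'$ evaluated at $\phi$. We have $M+\frac12\phi M'\ge1$,
$|M-3+\phi M'|\le2|\phi|$ and $|M'-1|\le|\phi|$. Together with
$\|\phi\|_{L^2}^2\le\|\nabla\phi\|_{L^2}N^{1/2}$, these imply
\[
-\tfrac12N'\ge\|\nabla\phi\|_{L^2}^2-2\Theta^2\|\phi\|_{L^2}^2\ge-\Theta^4N .
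\]
As $N(0)=0$, we get $\phi=0$, $\theta=\Theta$ and $\mu=\Theta^2/2$. Thus every
weak solution has $\|\mu\|_{L^2(0,T;V)}^2=T\Theta^4/4$, whereas $R=1+\Theta^2$.

\end{document}
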